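\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\title[Noncommutative instantons as representations]
{Noncommutative instantons as representations: \\[6pt]
the fine moduli space and its free parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\M}{\mathrm{M}}
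\newcommand{\D}{\mathrm{d}}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\br}{\mathrm{br}}

\begin{document}
\begin{abstract}
We show that the instantons on a toric noncommutative four-manifold whose torus action has a fixed point, such as the sphere $S^4_\theta$, have a fine moduli space. For each bound on the curvature we construct a finitely generated $C^*$-algebra whose $n$-dimensional representations are the instantons of rank $n$, and whose representations over any $C^*$-algebra $A$ are the families of instantons parameterised by $A$. Near an irreducible instanton of rank two and charge $k$ on $S^4_\theta$, it is a matrix algebra over the free $C^*$-algebra on $8k-3$ self-adjoint generators. We characterise the families that are gauge equivalent to commutative ones. Contrary to a conclusion of Brain and Landi, for irrational $\theta$ the known noncommutative families are not among them. They are instead limits of ordinary instantons of large rank.
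\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We determine the space that parameterises instantons on the noncommutative four-sphere $S^4_\theta$ of \cite{cl}, and on many other toric noncommutative four-manifolds $M_\theta$, when the parameters are themselves allowed not to commute. We show that a fine moduli space exists, that on $S^4_\theta$ its local coordinates obey no commutation relations at all, and that in general no change of gauge makes them commute.

The basic instanton on $S^4_\theta$ goes back to \cite{cl,lvs}. A family of charge one instantons over a noncommutative base was found in \cite{lprs}, and families of every charge in \cite{bl:adhm}. This raised the question of whether the moduli space is itself noncommutative. Brain and Landi \cite{bl:mod} made the question precise by defining a moduli functor on algebras of parameters and asking for an object that represents it. They did not construct such an object, but they argued that the noncommutativity of the known families is an artefact of the gauge. This conclusion was taken up in \cite{bvs}, and the moduli spaces studied afterwards in \cite{blvs,cls} are ordinary spaces. In particular, \cite{blvs} obtains the dimension $8k-3$ in rank two and charge $k$. Results of this kind concern commuting parameters only, so they cannot decide the question.

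Our model is the description of flat connections as representations of $C^*(\pi_1M)$. For each $R\ge0$ we complete the group algebra of loops in $M$ with respect to the holonomies of all instantons whose curvature is bounded by $R$, allowing any $C^*$-algebra as coefficients. Anti-self-duality gives estimates that do not depend on the coefficients, and so the completion carries a smooth universal instanton. Twisting it gives a $C^*$-algebra $\W_R(M_\theta)$. We prove that families of instantons on $M_\theta$ with curvature bounded by $R$ are the same as representations of this algebra (Theorem~\ref{thm:main}) and that the algebra is finitely generated (Theorem~\ref{thm:fg}). This accounts for the two competing pictures above. Imposing commutativity of the parameters before twisting gives the families of \cite{lprs,bl:adhm}, whereas imposing it afterwards gives the spaces of \cite{blvs}.

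Three further results describe the moduli space. First, it has a Kuranishi model in noncommuting variables at each irreducible instanton (Theorem~\ref{thm:local}). On $S^4_\theta$, in rank $n$ and charge $k$, the model is the free $C^*$-algebra on $4nk-n^2+1$ self-adjoint generators (Corollary~\ref{cor:sphere}). Secondly, we give a necessary and sufficient condition for the parameters of a family to be removable by a change of gauge (Proposition~\ref{prop:crit}). The families of \cite{lprs,bl:adhm,bl:mod} fail it: for irrational $\theta$, the part of such a family lying over a classical instanton can be made commutative exactly when that instanton is invariant under a circle in the torus (Theorem~\ref{thm:nogo}). Thirdly, on $S^4_\theta$ every approximate finite-dimensional representation is close to an exact one (Theorem~\ref{thm:lift}). The noncommutative families are therefore limits of ordinary instantons whose rank tends to infinity.

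Several ingredients have precedents. That holonomy determines a connection is classical \cite{barrett}, and commutative holonomy algebras are studied in \cite{al}. On surfaces, Yang--Mills connections are the representations of a group \cite{ab,morrison}. We use the description of $M_\theta$ from \cite{cdv} and connections on Hilbert module bundles as in \cite{schick}. The proof of finite generation borrows the idea of determining nodes \cite{ft}. Deformations over noncommutative bases, formal or given by convergent series, are familiar in algebraic geometry \cite{laudal,kap,toda}, and our local model adapts that idea and the method of \cite{ahs} to $C^*$-algebras. The last section uses the perturbation argument of Taubes \cite{taubes} in uniform norms, as is done for a fixed structure group in \cite{mt}. We assume throughout that the torus action has a fixed point, which excludes noncommutative tori, and we do not attempt to compactify the moduli space.

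After the preliminaries in \S\ref{se:prelim}, we construct the universal family in \S\ref{se:univ} and study it locally in \S\ref{se:local}. The removal of parameters is the subject of \S\ref{se:gauge}, where we also locate the step of \cite{bl:mod} that fails. Approximation by ordinary instantons is treated in \S\ref{se:rank}. An appendix collects the standard facts about $C^*$-algebras and elliptic estimates that we need.

\section{Preliminaries on Toric Manifolds and Families of Connections}\label{se:prelim}
Here we set up the deformation, the differential calculus and the notion of a family. Throughout, $M$ is a closed connected oriented Riemannian four-manifold with an isometric action of the two-torus $T$ fixing a point $o$. Such a point exists whenever the Euler characteristic is non-zero. The action need not be effective, so every classical four-manifold is included. Parameter algebras are non-zero unital $C^*$-algebras, homomorphisms preserve the involution, and tensor products of $C^*$-algebras are minimal.

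\subsection{Twisting $C^*$-algebras}
Fix $\theta\in\RR$. The noncommutative torus $A_\theta$ is the universal $C^*$-algebra generated by unitaries $U_p$, $p\in\ZZ^2$, with
$$U_pU_q=e^{\pi i\theta(p_1q_2-p_2q_1)}\,U_{p+q}.$$
It is nuclear, it has a canonical trace, and $T$ acts on it by $\alpha_t(U_p)=t^pU_p$. We write $V_p$ for the generators of $A_{-\theta}$. The elements $V_p\otimes U_p$ multiply like the characters $t^p$ and are orthonormal for the product trace, so they generate a copy of $C(T)$.

Let $B$ be a $C^*$-algebra with a continuous action $\beta$ of $T$. We write $b_p=\int_Tt^{-p}\beta_t(b)\,\D t$ and let $B_p$ be the space of all such elements. The \emph{twist} $B_{-\theta}\subset B\otimes A_{-\theta}$ is the closed span of the subspaces $B_p\otimes V_p$. It is the deformation of $B$ in the sense of Rieffel \cite{rieffel}.

\begin{lem}\label{lem:twist}
For each $C^*$-algebra $D$, the formula $\hat\rho(b)=\rho(b\otimes V_p)\otimes U_p$, $b\in B_p$, gives a bijection between homomorphisms $\rho:B_{-\theta}\to D$ and equivariant homomorphisms $\hat\rho:B\to D\otimes A_\theta$.
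\end{lem}
\proof The action gives a homomorphism $B\to B\otimes C(T)$. With the copy of $C(T)$ above, this becomes a map $B\to B_{-\theta}\otimes A_\theta$, and composing with $\rho\otimes\id$ gives $\hat\rho$. Conversely, an equivariant $\hat\rho$ maps $B_p$ into $D\otimes U_p$. Hence $\hat\rho\otimes\id$ maps $B_{-\theta}$ into $D\otimes C(T)$, and evaluation at $1\in T$ gives $\rho$.\endproof

\subsection{Differential forms with parameters}
For a parameter algebra $A$, let $\Omega(M_\theta;A)$ be the algebra of smooth forms $\eta$ on $M$ with values in $A\otimes A_\theta$ such that
$$t^*\eta=\alpha_t(\eta),\qquad t\in T.$$
Here $\alpha$ acts trivially on $A$. The differential $\D$ and the Hodge operator $*$ are those of $M$. For $A=\C$ this is the usual calculus $\Omega(M_\theta)$ \cite{cdv}.

Choose an orthonormal basis $(\vartheta_i)$ of eigenforms of the Hodge Laplacian, ordered by eigenvalue, with $t^*\vartheta_i=t^{p_i}\vartheta_i$. Expanding in this basis shows that $\Omega(M_\theta;A)$ consists of the series
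\begin{equation}\label{eq:series}
\eta=\sum\nolimits_i\vartheta_i\otimes c_i\otimes U_{p_i},\qquad c_i\in A,\quad \|c_i\|\text{ rapidly decreasing}.
\end{equation}
Deleting the $U_{p_i}$ identifies $\Omega(M_\theta)$ with $\Omega(M)$ as a vector space. Let $H^s$ be its completion in the classical Sobolev norm, which is also the Sobolev norm defined by the trace of $A_\theta$. Let $H^s(A)$ be the \emph{projective} tensor product of the Banach spaces $H^s$ and $A$, with norm $\|\cdot\|_s$. A bounded operator between Sobolev spaces extends to these tensor products with the same norm. Norms denoted $C^j$ always use the $C^*$-norm of the coefficients.

\begin{lem}\label{lem:sob}
For each integer $s\ge10$ there is a constant $C$, independent of $A$, such that
$$\|\eta\|_{C^{s-5}}\le C\|\eta\|_s,\qquad\|\eta\wedge\eta'\|_s\le C\|\eta\|_s\|\eta'\|_s$$
on $H^s(A)$. The spaces $H^s(A)$ are nested and their intersection is $\Omega(M_\theta;A)$.
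\end{lem}
\proof Take first $A=\C$ and write $\eta=\sum_p\eta_p\otimes U_p$. Multiplication of $\eta_p$ by $1+|p|^2$ is a second order differential operator. The Sobolev embedding and the Cauchy--Schwarz inequality therefore give
$$\|\eta\|_{C^j}\le\sum\nolimits_p\|\eta_p\|_{C^j}\le C\sum\nolimits_p\|\eta_p\|_{j+3}\le C\|\eta\|_{j+5}.$$
In each term of the Leibniz expansion of a product, one factor carries at most $s/2\le s-5$ derivatives. We estimate that factor in the $C^*$-norm and the other in $L^2$. Both inequalities pass to the projective tensor product. Finally, an element of $H^s(A)$ is determined by its coefficients $c_i$, so the last assertion follows from \eqref{eq:series} and Weyl's law.\endproof

\subsection{Families of instantons and their holonomy}
We begin with connections on the classical manifold that have operator coefficients.

\begin{defn}
Let $D$ be a unital $C^*$-algebra. A \emph{$D$-connection} on $M$ is a pair $\n=(P,\omega)$, where $P$ is a smooth map from $M$ to the projections of some $\M_m(D)$ and $\omega=P\omega P=-\omega^*$ is a smooth $\M_m(D)$-valued one-form. It acts on sections $\xi=P\xi$ as $P\D+\omega$. It is a \emph{$D$-instanton} if its curvature obeys $*F=-F$. We write $\|F\|$ for the supremum of $\|F(X,Y)\|$ over unit tangent vectors. A \emph{morphism} $\n\to\n'$ is a smooth matrix $g=P'gP$ with $\n'g=g\n$. It is a \emph{gauge equivalence} if $g^*g=P$ and $gg^*=P'$.
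\end{defn}

\begin{defn}
A \emph{family of instantons on $M_\theta$ parameterised by $A$} is an $A\otimes A_\theta$-instanton for which $P$ and $\omega$ have entries in $\Omega(M_\theta;A)$. Morphisms of families are required to have entries in the same algebra. For $A=\C$ we speak of an \emph{ordinary instanton} on $M_\theta$.
\end{defn}

This is the smooth, $C^*$-algebraic form of \cite[Defs.~6.1--6.4]{bl:mod}. Since $o$ is fixed, $P(o)$ is $\alpha$-invariant and so lies in $\M_m(A)$. When $A$ is commutative, the rank of $P(o)$ is called the \emph{rank} of the family. Applying a homomorphism $\phi:A\to\M_l(B)$, unital or not, to all entries gives a family $\phi_*\n$ over $B$, and does not increase $\|F\|$.

Parallel transport along a piecewise smooth path $\sigma$ from $x$ to $y$ is the endpoint $h_\sigma$ of the solution of
$$\dot h=\big([\dot P,P]-\omega(\dot\sigma)\big)h,\qquad h(0)=P(x).$$
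It obeys $h_\sigma^*h_\sigma=P(x)$ and $h_\sigma h_\sigma^*=P(y)$, and it is compatible with homomorphisms. From now on a \emph{loop} is a piecewise smooth loop based at $o$.

\begin{lem}\label{lem:hol}
For $D$-connections $\n$ and $\n'$, the map $g\mapsto g(o)$ is a bijection from morphisms $\n\to\n'$ onto matrices $b=P'(o)bP(o)$ with $bh_\gamma=h'_\gamma b$ for all loops $\gamma$.
\end{lem}
\proof A morphism commutes with parallel transport. It is therefore determined by $g(o)$, which intertwines the holonomies. Given $b$, put $g(y)=h'_\sigma bh_\sigma^*$ for a path $\sigma$ from $o$ to $y$. This does not depend on $\sigma$. It is smooth because $\sigma$ can be chosen locally to depend smoothly on $y$, and it is parallel along every path.\endproof

A \emph{representation over $A$} of a unital $C^*$-algebra $W$ is a homomorphism $\rho:W\to\M_m(A)$, not necessarily unital. A morphism $\rho\to\rho'$ is a matrix $b=\rho'(1)b\rho(1)$ over $A$ with $b\rho(w)=\rho'(w)b$ for all $w$. An equivalence of categories will always be one that preserves adjoints and is essentially surjective up to unitary isomorphism.

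\section{The Universal Family of Instantons}\label{se:univ}
We now construct the moduli space, first for $M$ and then for $M_\theta$. Fix $R\ge0$. In this section all instantons satisfy $\|F\|\le R$, and constants depend only on $M$, $R$ and the atlas chosen below.

\subsection{Estimates in radial gauge}
Let $3r$ be less than the convexity radius of $M$. Choose points $x_1=o,x_2,\dots,x_l$ such that the open balls $O_i$ of radius $r$ about them cover $M$, and let $O_i'$ be the concentric balls of radius $2r$. Fix a path from $o$ to each $x_i$, constant for $i=1$.

Given a $D$-instanton and a point $y$ within distance $3r$ of $x_i$, let $e_i(y)$ be the transport along the chosen path to $x_i$ followed by the geodesic to $y$. Put
$$a_i=e_i^*\n e_i,\qquad f_i=e_i^*Fe_i,\qquad g_{ij}=e_i^*e_j.$$
These take values in $D_o=P(o)\M_m(D)P(o)$, and each $g_{ij}(y)$ is the holonomy of a loop. In normal coordinates at $x_i$ one has the radial gauge formula
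\begin{equation}\label{eq:radial}
a_{i,\mu}(y)=\int_0^1\lambda\,y^\nu f_{i,\nu\mu}(\lambda y)\,\D\lambda .
\end{equation}
Moreover
\begin{equation}\label{eq:system}
\begin{gathered}
\D f_i=f_i\wedge a_i-a_i\wedge f_i,\qquad *f_i=-f_i,\\
\D g_{ij}=g_{ij}a_j-a_ig_{ij},\qquad f_i=g_{ij}f_jg_{ji}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:bounds}
Each derivative of $a_i$ and $f_i$ on $O_i'$, and of $g_{ij}$ on $O_i'\cap O_j'$, is bounded by a constant independent of $D$ and of the instanton.
\end{lem}
\proof The curvature bound and \eqref{eq:radial} bound $f_i$ and $a_i$ on the ball of radius $3r$. Then \eqref{eq:system} bounds $\D f_i$, and \eqref{eq:A1} bounds $f_i$ in $C^{1/2}$ on a slightly smaller ball. Suppose that $f_i$ is bounded in $C^{j,1/2}$ on some concentric ball. By \eqref{eq:radial} so is $a_i$, and hence so is $\D f_i$. Then \eqref{eq:A2} bounds $f_i$ in $C^{j+1,1/2}$ on a smaller ball. We can keep all the radii greater than $2r$. The bounds for $g_{ij}$ follow from its differential equation.\endproof

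\subsection{The instanton algebra of a classical manifold}
Every $D$-instanton gives a unitary representation $\gamma\mapsto h_\gamma\in D_o$ of the free group on the set of loops.

\begin{defn}
Give the group algebra of this free group the supremum of the $C^*$-seminorms defined by all $D$-instantons with $\|F\|\le R$, for all $D$. The \emph{instanton algebra} $\W_R(M)$ is its separated completion. The unitary defined by a loop $\gamma$ is denoted $[\gamma]$.
\end{defn}

The supremum is finite because it is dominated by the $\ell^1$-norm. The $[\gamma]$ multiply by concatenation of loops, and each $D$-instanton has a holonomy representation $\W_R(M)\to\M_m(D)$. For $R=0$ the algebra is $C^*(\pi_1M)$.

\begin{prop}\label{prop:classical}
There is a $\W_R(M)$-instanton $\n^u$ with $\|F\|\le R$, fibre $\W_R(M)$ at $o$, and holonomy $[\gamma]$ along each loop $\gamma$. For every $D$, holonomy is an equivalence from $D$-instantons with $\|F\|\le R$ to representations of $\W_R(M)$ over $D$.
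\end{prop}
\proof Choose a set of instantons, with coefficient algebras $D^\iota$, whose holonomies embed $\W_R(M)$ in $\Pi=\prod_\iota D^\iota_o$. By Lemma~\ref{lem:bounds}, their local data assemble into smooth $\Pi$-valued forms and functions $a_i,f_i,g_{ij}$ obeying \eqref{eq:radial} and \eqref{eq:system}.

These take values in $\W_R(M)$. Indeed, each $g_{ij}(y)$ is of the form $[\gamma]$. If $c$ is a curve in $O_i'$, consider the solution of
\begin{equation}\label{eq:ode}
\dot k=-a_i(\dot c)\,k,\qquad k(0)=1.
\end{equation}
In each factor of $\Pi$, $k(\lambda)$ is the holonomy of the loop that runs from $o$ through $x_i$ to $c(0)$, follows $c$ to $c(\lambda)$, and returns through $x_i$. So $k(\lambda)\in\W_R(M)$, and differentiating at $\lambda=0$ shows the same for $a_i$.

Choose real functions $\varphi_i\in C_c^\infty(O_i)$ with $\sum\varphi_i^2=1$ and $\varphi_1(o)=1$. The matrix $P^u=(\varphi_ig_{ij}\varphi_j)$ is a projection, and $P^u(o)$ is the first matrix unit. Over $O_j$ the column $E_j=(\varphi_ig_{ij})_i$ is a unitary frame for $P^u$, and $E_j=E_ig_{ij}$. The rule $\n^uE_j=E_ja_j$ therefore defines a connection. Its curvature and holonomy can be computed factor by factor in $\Pi$, and they are as stated.

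If $\rho$ is a representation over $D$, then $\rho_*\n^u$ has holonomy $\rho$. Together with Lemma~\ref{lem:hol} this proves the equivalence.\endproof

\subsection{Twisting the universal family}
Pull-back by $t\in T$ preserves the class of instantons that we are considering. So $\beta_t[\gamma]=[t\gamma]$ defines an action of $T$ on $\W_R(M)$. It is continuous because the holonomy of $\n^u$ depends smoothly on $t$.

\begin{defn}
The \emph{instanton algebra of $M_\theta$} is the twist
$$\W_R(M_\theta):=\W_R(M)_{-\theta}.$$
It is the closed span of the elements $w_{\gamma,p}=[\gamma]_p\otimes V_p$.
\end{defn}

For a family on $M_\theta$ parameterised by $A$ we have $h_{t\gamma}=\alpha_t(h_\gamma)$, so its holonomy $\W_R(M)\to\M_m(A)\otimes A_\theta$ is equivariant. By Lemma~\ref{lem:twist} it corresponds to a representation $\rho_\n$ of $\W_R(M_\theta)$ over $A$. Explicitly,
$$h_\gamma=\sum\nolimits_ph_{\gamma,p}\otimes U_p,\qquad\rho_\n(w_{\gamma,p})=h_{\gamma,p}\in\M_m(A).$$

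\begin{thm}\label{thm:main}
For every parameter algebra $A$, the assignment $\n\mapsto\rho_\n$ is an equivalence from families of instantons on $M_\theta$ parameterised by $A$, with $\|F\|\le R$, to representations of $\W_R(M_\theta)$ over $A$. It is natural in $A$. In particular, gauge equivalence classes of ordinary instantons of rank $n$ with $\|F\|\le R$ correspond to classes of $n$-dimensional unital representations.
\end{thm}
\proof Put $D=A\otimes A_\theta$. Let $g$ be a morphism between the $D$-instantons underlying two families. Then $t^*g$ and $\alpha_t(g)$ are morphisms with the same source and target, and their values at $o$ are $g(o)$ and $\alpha_t(g(o))$. By Lemma~\ref{lem:hol}, $g$ is a morphism of families exactly when $g(o)$ has entries in $A$. A matrix over $A$ intertwines the $h_\gamma$ exactly when it intertwines the $h_{\gamma,p}$. So the functor is fully faithful, and it is clearly natural.

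Now let $\rho$ be a representation over $A$ and put $\n=\hat\rho_*\n^u=(P,\omega)$. This $D$-instanton has holonomy $\hat\rho$, and $P(o)$ is $\alpha$-invariant. We have to put it in an equivariant gauge. Since $\hat\rho$ is equivariant, $\alpha_t(\n)$ and $t^*\n$ have the same holonomy. They are therefore related by the gauge equivalence
$$g_t(y)=h_{t\sigma}\,\alpha_t(h_\sigma)^*,\qquad g_t(o)=P(o),$$
where $\sigma$ is any path from $o$ to $y$. On smooth sections $\xi=P\xi$ define
$$(\Phi_t\xi)(ty)=g_t(y)\,\alpha_t(\xi(y)).$$
The formula for $g_t$ shows that $\Phi$ is an action of $T$ and that it is continuous for the $C^\infty$ topology. By Fej\'er's theorem, the sections with $\Phi_t\xi=t^p\xi$ for some $p$ span a dense subspace.

Approximate the columns of $P$ uniformly by finite sums of such homogeneous sections. Since $(\sum_1^K\xi_j)(\sum_1^K\xi_j)^*\le K\sum_1^K\xi_j\xi_j^*$, we obtain finitely many homogeneous sections with $\sum\xi_j\xi_j^*\ge cP$ for some $c>0$. If $\xi_j$ has weight $p$, then $\xi_jU_p^*$ is invariant and gives the same term in this sum. So we may take all the $\xi_j$ invariant. The matrix $S$ with these columns then obeys $t^*S=g_t\,\alpha_t(S)$. Replacing $S$ by $(SS^*)^{-1/2}S$ preserves this equation and gives $SS^*=P$.

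The connection $\n'=S^*\n S$ on the projection $S^*S$ satisfies $t^*\n'=\alpha_t(\n')$, so it is a family on $M_\theta$. The matrix $S(o)$ is $\alpha$-invariant. It thus has entries in $A$ and gives a unitary equivalence between $\rho_{\n'}$ and $\rho$.\endproof

Taking $\rho$ to be the identity gives a \emph{universal family} on $M_\theta$. Every family with $\|F\|\le R$ is gauge equivalent to a push-forward of it. Each family has bounded curvature, so the surjections $\W_{R'}(M_\theta)\to\W_R(M_\theta)$ for $R'>R$ form an inverse system that accounts for all families.

As in the classical theory, a functor with values in sets becomes representable once automorphisms are removed. A \emph{framing of rank $n$} is a matrix $v\in\M_{m\times n}(A)$ with $v^*v=1$ and $vv^*=P(o)$.

\begin{cor}
The functor sending $A$ to the set of equivalence classes of framed families of rank $n$ with $\|F\|\le R$ is represented by the commutant of $\M_n(\C)$ in the unital free product $\W_R(M_\theta)*\M_n(\C)$.
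\end{cor}
\proof By Theorem~\ref{thm:main}, the map $(\n,v)\mapsto v^*\rho_\n v$ identifies this set with the unital homomorphisms $\W_R(M_\theta)\to\M_n(A)$. These are the homomorphisms from the free product to $\M_n(A)$ that fix $\M_n(\C)$. The free product is the algebra of $n\times n$ matrices over the commutant, and the claim follows.\endproof

\subsection{A finite set of generators}
The next result is the counterpart of the finite dimensionality of classical moduli spaces. It implies that finitely many of the matrices $h_{\gamma,p}$ determine an instanton with $\|F\|\le R$, and that the same ones serve in every rank.

\begin{thm}\label{thm:fg}
The $C^*$-algebra $\W_R(M_\theta)$ is generated by finitely many of the $w_{\gamma,p}$.
\end{thm}
\proof Let $W=\W_R(M)$ act on $\mH$ in its universal representation, and let $a_i,f_i,g_{ij}$ be the $W$-valued data of Proposition~\ref{prop:classical}. Let $Y\subset W$ be the bounded set of all values of the components of $f_i$ on $O_i'$ and of $g_{ij}$ on $O_i'\cap O_j'$. For $u\in B(\mH)$ and $w\in W$ put
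$$\nu(u)=\sup_{y\in Y}\|[u,y]\|,\qquad\ell(w)=\sup_{\nu(u)\le1}\|[u,w]\|.$$
If $\nu(u)=0$, then $u$ commutes with the $a_i$ by \eqref{eq:radial}, hence with all holonomies, and hence with $W$. The seminorm $\ell$ is lower semicontinuous and obeys the Leibniz inequality. So $W^1=\{w:\ell(w)<\infty\}$ is a Banach algebra for the norm $\|w\|+\ell(w)$.

\emph{Step 1: the local data are continuous in $W^1$, and $Y$ is totally bounded there.} Let $\nu(u)\le1$. The form $[u,f_i]$ is bounded on $O_i'$, and so is $[u,a_i]$ by \eqref{eq:radial}, with bounds independent of $u$. By \eqref{eq:system}, the same holds for $\D[u,f_i]$ and $\D[u,g_{ij}]$. Since $[u,f_i]$ is anti-self-dual, \eqref{eq:A1} bounds it in $C^{1/2}(O_i)$.

Taking the supremum over $u$ and using Lemma~\ref{lem:bounds}, we find that $f_i$ is H\"older on $O_i$ and $g_{ij}$ is Lipschitz on the convex set $O_i'\cap O_j'$, as $W^1$-valued functions. The identity $f_i=g_{ij}f_jg_{ji}$ then shows that $f_i$ is H\"older on each of the open sets $O_i'\cap O_j$, which cover $O_i'$. Hence $Y$ is totally bounded in $W^1$. By \eqref{eq:radial}, $a_i$ is continuous in $W^1$.

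\emph{Step 2: $Y$ lies in the closed span in $W^1$ of the $[\gamma]_p$.} Equation \eqref{eq:ode} can now be solved in $W^1$, with continuous dependence on the curve. Every $[\gamma]$ is a finite product of such solutions and of values of the $g_{ij}$. So $t\mapsto[t\gamma]$ is continuous in $W^1$. By Fej\'er's theorem, $[\gamma]$ lies in the closed span of its components $[\gamma]_p$.

It remains to show that $Y$ lies in the closed subalgebra $W^1_0\subset W^1$ spanned by the $[\gamma]$. This is clear for $g_{ij}(y)$, and it follows for the values of $a_i$ by differentiating \eqref{eq:ode}. For a small coordinate square $Q$, Stokes' theorem gives
$$\int_Qf_i=\int_{\partial Q}a_i+\int_Qa_i\wedge a_i\in W^1_0.$$
Dividing by the area and shrinking $Q$ gives the claim for the values of $f_i$.

\emph{Step 3: conclusion.} By Steps 1 and 2 there is a finite set $\G_0$ of elements $[\gamma]_p$, containing $1$, such that every point of $Y$ is within $W^1$-distance $\frac12$ of the span of $\G_0$. If $u$ commutes with $\G_0$, then $\nu(u)\le\frac12\nu(u)$, so $u$ commutes with $W$. By Lemma~\ref{lem:dense}, $\G_0$ generates $W$.

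The $*$-algebra generated by $\G_0$ is graded and dense, so its part of degree $p$ is dense in $W_p$. Twisting changes products of homogeneous elements only by phases. Hence the corresponding finite set of $w_{\gamma,p}$ generates $W_{-\theta}$.\endproof

From now on $\G$ denotes such a finite generating set of $\W_R(M_\theta)$.

\section{The Local Structure of the Moduli Space}\label{se:local}
We next describe the instanton algebra near an irreducible finite-dimensional representation. The projective tensor norm lets us carry the linear theory over from ordinary instantons to families without changing any constant.

\subsection{Hodge theory with parameters}\label{se:hodge}
Let $\n_0=(P,\omega)$ be an ordinary instanton on $M_\theta$. Let $X^0$, $X^1$ and $X^+$ be the spaces of matrices $\eta=P\eta P$ of functions, one-forms and self-dual two-forms on $M_\theta$. The covariant derivative
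$$\D_0=\D+[\Gamma,\,\cdot\,],\qquad\Gamma=\omega+[P,\D P],$$
gives the deformation complex $X^0\to X^1\to X^+$.

This formula makes sense on all matrices over $\Omega(M_\theta)$ and commutes with $\eta\mapsto P\eta P$. Multiplication by a smooth form is bounded on each $H^s$. The Laplacians of the complex are therefore restrictions to direct summands of operators that differ from classical elliptic ones by bounded maps $H^{s+1}\to H^s$. So Hodge theory holds in the usual form (see also \cite{blvs}). The harmonic spaces $\bH^0,\bH^1,\bH^+$ are finite-dimensional and consist of smooth elements. With $\sH$ the harmonic projection and $G$ the Green operator, which gains two derivatives, we have
\begin{equation}\label{eq:hodge}
1=\sH+G\D_0^*\D_0,\qquad1=\sH+\D_0G\D_0^*+\D_0^*G\D_0^+,\qquad1=\sH+\D_0^+\D_0^*G
\end{equation}
on $X^0$, $X^1$ and $X^+$ respectively. All these operators commute with the involution. They extend to the projective tensor products $X^\bullet_s(A)$ of the Sobolev completions with $A$.

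Assume now that $\n_0$ is \emph{irreducible}, meaning that $\rho_0=\rho_{\n_0}$ is. By Theorem~\ref{thm:main} this is equivalent to $\bH^0=\C P$. Fix $s=11$ and choose skew-adjoint bases $\eta_1,\dots,\eta_N$ of $\bH^1$ and $(\zeta_l)$ of $\bH^+$.

\begin{lem}\label{lem:kur}
For all sufficiently small $\ep>0$, the following hold for every $A$ and all $N$-tuples $x,x'$ of self-adjoint elements of $A$ of norm at most $\ep$.
\begin{enumerate}
\item[(i)] The equation
\begin{equation}\label{eq:kur}
a=\sum\nolimits_i\eta_i\otimes x_i-\D_0^*G(a\wedge a)^+
\end{equation}
has a unique small solution $a(x)\in X^1_s(A)$. It is smooth and skew-adjoint, it satisfies $\D_0^*a(x)=0$, and it is an absolutely convergent power series in the noncommuting variables $x_i$.
\item[(ii)] The self-dual curvature of $\n_0+a(x)$ is
$$\sH(a(x)\wedge a(x))^+=:\sum\nolimits_l\zeta_l\otimes\kappa_l(x).$$
\item[(iii)] The morphisms $\n_0+a(x')\to\n_0+a(x)$ are exactly the elements $P\otimes b$ with $b\in A$ and $bx_i'=x_ib$ for all $i$.
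\end{enumerate}
\end{lem}
\proof By Lemma~\ref{lem:sob}, the right side of \eqref{eq:kur} is a contraction on a ball in $X^1_s(A)$ whose radius does not depend on $A$. It preserves skew-adjointness, and $\|a(x)\|_s\le C\ep$. Solving degree by degree gives a power series dominated by the solution of a scalar quadratic equation. Since $\D_0^*G$ gains a derivative, $a(x)$ lies in every $X^1_{s'}(A)$ and so is smooth. As $\n_0$ is an instanton, $\D_0^*\D_0^*=0$ on $X^+$, whence $\D_0^*a(x)=0$. This proves (i). Applying $\D_0^+$ to \eqref{eq:kur} and using \eqref{eq:hodge} gives (ii).

For (iii), write $a=a(x)$ and $a'=a(x')$. A morphism $g$ obeys $\D_0g=ga'-ag$. Decompose it as $g=P\otimes b+g_0$ with $\sH g_0=0$. The operator $\D_0^*$ commutes with multiplication by $b$, so $\D_0^*(ba'-ab)=0$. Hence
$$g_0=G\D_0^*(g_0a'-ag_0),\qquad\|g_0\|_s\le C\ep\|g_0\|_s,$$
and $g_0=0$ for small $\ep$. Then $ba'=ab$, and taking harmonic parts gives $bx_i'=x_ib$. The converse follows from the power series.\endproof

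\subsection{Noncommutative Kuranishi charts}
Let $\F_N$ be the universal unital $C^*$-algebra generated by self-adjoint elements $x_1,\dots,x_N$ of norm at most $\ep$, with no other relations. It is the unital free product of $N$ copies of $C[-\ep,\ep]$. Let $\K$ be its quotient by the relations $\kappa_l(x)=0$. Then $\n_0+a(x)$ is a family of instantons parameterised by $\K$.

\begin{thm}\label{thm:local}
Let $\n_0$ be an irreducible ordinary instanton of rank $n$ on $M_\theta$ with $\|F\|<R$. For small $\ep$, the family $\n_0+a(x)$ defines a unital homomorphism
$$\pi:\W_R(M_\theta)\to\M_n(\K)$$
with the following properties.
\begin{enumerate}
\item[(i)] The map $\pi$ is surjective.
\item[(ii)] There is $\delta>0$ such that, for every $A$, each unital $\rho:\W_R(M_\theta)\to\M_n(A)$ with
$$\max_{w\in\G}\|\rho(w)-\rho_0(w)\otimes1\|\le\delta$$
is unitarily equivalent to $(\id\otimes\phi)\pi$ for some unital $\phi:\K\to A$.
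\item[(iii)] Two unital homomorphisms $\K\to A$ give gauge equivalent families if and only if they are conjugate by a unitary of $A$.
\end{enumerate}
\end{thm}
\proof By Lemma~\ref{lem:sob} the family has $\|F\|\le R$ for small $\ep$, so $\pi$ exists. Part (iii) is Lemma~\ref{lem:kur}(iii).

For (i), let $\K$ act on $\mH$ in its universal representation and take $A=B(\mH)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:kur}(iii), the commutant of the image of $\pi$ on $\C^n\otimes\mH$ is $1\otimes\K'$. This is also the commutant of $\M_n(\K)$, so Lemma~\ref{lem:dense} applies.

For (ii), we may take $\n_0$ to be the push-forward of the universal family by $\rho_0$. Let $(P_\rho,\omega_\rho)$ be its push-forward by $\rho$. The entries of the universal family lie in $H^{s+1}(\W_R(M_\theta))$. By Theorem~\ref{thm:fg}, finite sums of forms tensored with polynomials in $\G\cup\G^*$ are dense in this space. Therefore $(P_\rho,\omega_\rho)$ tends to $(P,\omega)$ in $H^{s+1}(A)$ as $\delta\to0$, uniformly in $A$ and $\rho$. The smooth partial isometry $P_\rho P(PP_\rho P)^{-1/2}$ then carries this family to one of the form $\n_0+c$, where $\|c\|_s$ is as small as we please.

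We now impose the Coulomb condition. For skew-adjoint $\xi\in X^0_{s+1}(A)$ and $g=\exp\xi$, the gauge transform of $c$ is
$$a=g^{-1}\D_0g+g^{-1}cg=\D_0\xi+c+q(\xi,c),$$
where $q$ is a convergent series of terms of order at least two. The contraction principle gives a small skew-adjoint solution of $\xi=-G\D_0^*(c+q(\xi,c))$, with constants independent of $A$. For this solution $\D_0^*a=0$.

We also have $\D_0^+a=-(a\wedge a)^+$, since $\n_0+c$ is anti-self-dual. By \eqref{eq:hodge}, $a$ solves \eqref{eq:kur} with $x$ defined by $\sH a=\sum\eta_i\otimes x_i$. For small $\delta$ we have $\|x_i\|\le\ep$ and $a=a(x)$, and $\kappa_l(x)=0$ by Lemma~\ref{lem:kur}(ii). So $x$ defines the homomorphism $\phi$. Finally, $\D_0g=ga-cg$ with $a$ and $c$ smooth. The first identity in \eqref{eq:hodge} then shows inductively that $g$ is smooth.\endproof

\subsection{Free coordinates on the four-sphere}
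For any connection, the Weitzenb\"ock formula on self-dual forms \cite{fu} reads
\begin{equation}\label{eq:weitz}
2\,\D_\n^+\D_\n^*\psi=\n^*\n\psi-2W^+\psi+\tfrac13\mathrm{Sc}\,\psi+F^+\bullet\psi .
\end{equation}
Here $W^+$ is the self-dual Weyl curvature, $\mathrm{Sc}$ is the scalar curvature and $\bullet$ is a universal bilinear expression in commutators. This is a pointwise identity, valid for any coefficients. If $W^+=0$ and $\mathrm{Sc}>0$, integrating it against the trace shows that $\bH^+=0$ for every ordinary instanton, so that $\K=\F_N$. This applies to the round $S^4$ and to $\overline{\C\mathrm{P}}{}^2$.

To compute $N$ on the sphere we recall how equivariant bundles are twisted. Let $E$ be given by an equivariant projection $P^c$ in a trivial bundle with weights $w_i$, and put $\mathsf U=\diag(U_{w_i})$. The twist of $E$ is $P=\mathsf UP^c\mathsf U^*$, and invariant connections are twisted in the same way. For two such bundles, write $\eta=P\eta P'$ as $\mathsf U(\sum_p\eta_p\otimes U_p)\mathsf U'^*$. Then $\eta\mapsto\sum_p\eta_p$ identifies these matrices of forms with $\Omega(M,\mathrm{Hom}(E',E))$, compatibly with covariant derivatives.

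The \emph{charge} of a projection over $S^4_\theta$ is the index of the Dirac operator with coefficients in it. We choose the sign so that the twist of $E$ has charge $c_2(E)$.

\begin{cor}\label{cor:sphere}
Let $\n_0$ be an irreducible ordinary instanton of rank $n$ and charge $k$ on $S^4_\theta$, for any real $\theta$. Then Theorem~\ref{thm:local} holds with
$$\K=\F_N,\qquad N=4nk-n^2+1.$$
In rank two, the moduli space is thus locally free on $8k-3$ self-adjoint generators.
\end{cor}
\proof It remains to find $N$. For projections $P,P'$, consider the index of the compression of $\D^*+\D^+$ to the one-forms $\eta=P\eta P'$. It is additive in each argument. It is unchanged under equivalence of projections, which alters the operator by terms of order zero. So it defines a bilinear form on $K_0(C(S^4_\theta))$.

This group is $\ZZ^2$, because deformation preserves $K$-theory \cite{rieffelK}. Rank and charge take the values $(1,0)$ and $(2,1)$ on the twists of the trivial line bundle and the basic instanton bundle. They therefore give an isomorphism onto $\ZZ^2$, and these two twists form a basis. On twists of equivariant bundles the index is the classical one, $2(nk'+n'k)-nn'$ \cite{ahs}. By bilinearity this formula holds in general. Taking $P'=P$ gives $N-1=4nk-n^2$.\endproof

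\begin{example}
The corollary applies in rank two for every $k\ge1$. Take the classical ADHM data on $\C^k$ in which $B_1$ is the nilpotent shift, $B_2=0$, $I=(e_1,0)$ and $J^*=(0,e_k)$. They define an irreducible $T$-invariant instanton, and its twist is irreducible by the identification above. For $k=1$ and $R$ large enough, we get a surjection
$$\W_R(S^4_\theta)\to\M_2(\F_5).$$
So if $A$ is any unital $C^*$-algebra generated by five self-adjoint elements, there is a family of charge one instantons over $A$ whose holonomy generates $\M_2(A)$. One may take the Cuntz algebra $\mathcal O_2$, or the full $C^*$-algebra of the free group on two generators. In particular, $\W_R(S^4_\theta)$ is neither of type I nor exact, even for $\theta=0$. Commuting parameters see only the quotient $C([-\ep,\ep]^5)$ of $\F_5$, which is the familiar chart.
\end{example}

\section{Which Parameters Can Be Gauged Away}\label{se:gauge}
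Since holonomy is a complete invariant of a family, we can now decide when its parameters can be made to commute. We first give a general criterion and then apply it to the families found in the literature.

\subsection{A criterion}
Following \cite[\S6.2]{bl:mod}, families $\n$ over $A$ and $\n'$ over $Z$ are compared by asking for unital homomorphisms $\phi:A\to B$ and $\phi':Z\to B$ such that $\phi_*\n$ and $\phi'_*\n'$ are gauge equivalent.

\begin{defn}
The parameters of $\n$ \emph{can be gauged away in rank $n$} if there is such an equivalence with $Z$ commutative, $\n'$ of rank at most $n$, and $\phi$ injective. The \emph{Wilson algebra} of $\n$ is the image of $\rho_\n$, that is, the $C^*$-algebra generated by the $h_{\gamma,p}$.
\end{defn}

An equivalence in which $\phi$ is not injective says that the parameters of $\phi_*\n$ can be gauged away. Our negative results will exclude this too.

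\begin{prop}\label{prop:crit}
The parameters of a family can be gauged away in rank $n$ if and only if every irreducible representation of its Wilson algebra has dimension at most $n$.
\end{prop}
\proof The Wilson algebra of $\n'$ lies in $P'(o)\M_m(Z)P'(o)$, so it has the stated property. This passes to its quotient, the Wilson algebra of $\phi'_*\n'$. That algebra is isomorphic to the Wilson algebra of $\phi_*\n$, and hence to that of $\n$.

Conversely, let $\phi$ be a faithful unital representation of $A$ on an infinite-dimensional Hilbert space $\mH$, and put $B=B(\mH)$. The weak closure of the Wilson algebra is $\bigoplus_{j\le n}\M_j(Z_j)$, acting on
$$\rho_\n(1)\mH^m\cong\bigoplus\nolimits_{j\le n}\C^j\otimes\mH_j,$$
with each $Z_j\subset B(\mH_j)$ commutative (see the appendix). Put $Z=\C\oplus\bigoplus_jZ_j$. A unitary $\mH\cong\mH\oplus\bigoplus_j\mH_j$ gives a unital homomorphism $\phi':Z\to B$. The inclusion $\bigoplus_j\M_j(Z_j)\subset\M_n(Z)$ turns $\rho_\n$ into a representation $\rho'$ over $Z$, which by Theorem~\ref{thm:main} comes from a family $\n'$ of rank at most $n$. The push-forwards of $\rho_\n$ and $\rho'$ to $B$ are unitarily equivalent by construction. Hence so are the families.\endproof

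\subsection{Braided families}
Let $\n^c$ be an irreducible instanton of rank $n$ on the classical manifold $M$, with holonomy $\rho^c:\W_R(M)\to\M_n(\C)$. There is a homomorphism of differential algebras
\begin{equation}\label{eq:subst}
\Omega(M)\to\Omega(M_\theta;A_{-\theta}),\qquad\sum\nolimits_p\eta_p\mapsto\sum\nolimits_p\eta_p\otimes V_p\otimes U_p,
\end{equation}
where $t^*\eta_p=t^p\eta_p$. It carries $\n^c$ to a family $\n^\br$ on $M_\theta$ parameterised by $A_{-\theta}$, which we call the \emph{braided family} of $\n^c$. Using the copy of $C(T)$ generated by the $V_p\otimes U_p$, this is just the orbit $(t^*\n^c)_{t\in T}$. Hence
$$\rho_{\n^\br}(w_{\gamma,p})=\rho^c([\gamma]_p)\otimes V_p .$$
Let $\Sigma\subset T$ be the closed subgroup of those $t$ for which $t^*\n^c$ is gauge equivalent to $\n^c$.

\begin{thm}\label{thm:nogo}
Let $\phi$ range over all unital homomorphisms from $A_{-\theta}$ to parameter algebras.
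\begin{enumerate}
\item[(i)] If $\Sigma$ is infinite, the parameters of $\n^\br$ can be gauged away in rank $n$.
\item[(ii)] If $\Sigma$ is finite and $\theta$ is irrational, the parameters of $\phi_*\n^\br$ cannot be gauged away in any rank, for any $\phi$.
\item[(iii)] If $\Sigma$ is trivial, the Wilson algebra of $\n^\br$ is $\M_n(A_{-\theta})$. If moreover $\theta\notin\ZZ$, the parameters of $\phi_*\n^\br$ cannot be gauged away in rank $n$, for any $\phi$.
\end{enumerate}
\end{thm}
\proof Put $E_p=\rho^c(\W_R(M)_p)\subset\M_n(\C)$. The Wilson algebra is the closed span of the spaces $E_p\otimes V_p$.

(i) The group $\Sigma$ contains a circle, whose annihilator $\Lambda\subset\ZZ^2$ is cyclic. The circle acts on $\M_n(\C)$ through $\rho^c$, and this action is conjugation by a linear representation. Diagonalise it and extend its weights to elements $w_1,\dots,w_n$ of $\ZZ^2$. The $(i,j)$ entry of a matrix in $E_p$ then vanishes unless $p-w_i+w_j\in\Lambda$. So conjugation by $\diag(V_{w_i})^*$ moves the Wilson algebra into $\M_n(Z)$, where $Z$ is generated by the $V_p$ with $p\in\Lambda$. Since $\Lambda$ is cyclic, $Z$ is commutative.

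(ii) Let $I\subset C(T,\M_n(\C))$ be the algebra of functions $t\mapsto\rho^c(\beta_tw)$ with $w\in\W_R(M)$. Its part of degree $p$ is $t^pE_p$. The evaluations of $I$ at points of $T$ are irreducible, and they exhaust its irreducible representations. By Proposition~\ref{prop:classical}, two of them are equivalent exactly when the points differ by an element of $\Sigma$.

All these representations have dimension $n$, so the spectrum of $I$ is Hausdorff. The continuous bijection from $T/\Sigma$ onto it is thus a homeomorphism, and the centre of $I$ is $C(T/\Sigma)$. It follows that $1\in E_p$ for all $p$ in the annihilator of $\Sigma$, which has finite index in $\ZZ^2$. For irrational $\theta$ the corresponding elements $1\otimes V_p$ generate an irrational rotation algebra, contained unitally in the Wilson algebra. No non-zero quotient of the Wilson algebra then has a finite-dimensional irreducible representation, and Proposition~\ref{prop:crit} applies.

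(iii) As in (ii), $I$ contains $C(T)$, and it surjects onto each fibre. A partition of unity gives $I=C(T,\M_n(\C))$, so $E_p=\M_n(\C)$ for all $p$. For $\theta\notin\ZZ$ the algebra $A_{-\theta}$ has no characters. Every irreducible representation of $\M_n(A_{-\theta})$ therefore has dimension at least $2n$.\endproof

\begin{example}\label{ex:free}
Charge one $\mathrm{SU}(2)$ instantons on $S^4$ form the open unit ball in $\C^2\oplus\RR$, with the linear action of $T$ \cite{ahs}. The group $\Sigma$ is trivial unless one of the two complex coordinates vanishes, in which case it is infinite. For $\theta\notin\ZZ$, the parameters can thus be gauged away in rank two over these two three-dimensional discs and nowhere else.

Trivial stabilisers occur in every charge $k\ge1$. Take a sequence of 't~Hooft instantons whose curvature concentrates at $k$ points lying on distinct free orbits. Suppose that infinitely many of them had non-trivial stabiliser. Each such stabiliser contains an element outside a fixed neighbourhood of the identity. A limit of these elements would be a non-trivial element of $T$ permuting the $k$ points, which is impossible.
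\end{example}

\begin{rem}
Let us check that this applies to the families of \cite{bl:mod}, which extend those of \cite{lprs,bl:adhm}. Their parameter algebras are smash products of the cocycle twist of a classical coordinate ring with commuting unitaries $\tau_j$. These have the same weights $w_j$ as the coordinates $z_j$ of $\C^4_\theta$. The weights are half-integral, so we extend the definitions of $U_p$ and $V_p$ to the larger lattice. A classical point $x$ gives a bounded representation of the parameter algebra by
$$b\mapsto b(x)\,U_p\otimes1\quad(b\text{ of degree }p),\qquad\tau_j\mapsto U_{w_j}\otimes V_{w_j}.$$
The family of \cite[\S8.2]{bl:mod} is built from the matrix $\sum_jM^j\tau_j\otimes z_j$, where $M^j$ has degree $-w_j$. Our representation sends this to $\sum_jM^j(x)(1\otimes V_{w_j})\otimes z_j$, which is the classical ADHM matrix after the substitution \eqref{eq:subst}. So if $x$ is the monad of an instanton, the family pushes forward to the braided family of that instanton, with scalars extended. The same holds for the charge one family of \cite[\S6.4]{bl:mod}, after conjugation by $\diag(U_{w_j})$. By Theorem~\ref{thm:nogo} and Example~\ref{ex:free}, for $\theta\notin\ZZ$ none of these families is gauge equivalent to a rank two family induced from a commutative subalgebra.

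The step that fails is \cite[Prop.~7.7]{bl:mod}. The coaction used there inserts the factor $u_ku_\alpha^*u_\beta u_l^*\tau_\alpha\tau_\beta^*$ into a sum over $\alpha$ and $\beta$, whereas a diagonal conjugation inserts a factor depending on $k$ and $l$ alone. For the monomials $u_j$ considered there, the dependence on $\alpha$ and $\beta$ disappears only when $u_j=\tau_j$. That choice leads back to the noncommutative parameter space of \cite{lprs}. The construction of the families themselves is unaffected.
\end{rem}

\section{Trading Parameters for Rank}\label{se:rank}
Although the noncommutative points of the moduli space cannot be gauged away, one may still hope to reach them from ordinary instantons. We show that this is possible for the braided families. The result behind it is a matricial lifting property, of the kind studied in \cite{loring}.

\subsection{Lifting approximate representations}
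Given positive integers $m_j$, put $\Pi=\prod_j\M_{m_j}(\C)$ and let $\mathcal Q$ be its quotient by the sequences tending to zero. A homomorphism into $\mathcal Q$ is a sequence of maps to matrices that are asymptotically multiplicative in norm.

\begin{thm}\label{thm:lift}
Suppose that $W^+=0$ and $\mathrm{Sc}>0$ on $M$, and let $R'>R$. For each unital homomorphism $\rho:\W_R(M_\theta)\to\mathcal Q$ there are ordinary instantons on $M_\theta$, of ranks $m_j$ and with $\|F\|\le R'$, whose representations $\rho_j$ lift the composite
$$\W_{R'}(M_\theta)\to\W_R(M_\theta)\to\mathcal Q.$$
\end{thm}
\proof For finitely many $j$ we may use trivial connections, so we take $j$ large throughout. By Theorem~\ref{thm:main}, $\rho$ comes from a family $(P,\omega)$ over $\mathcal Q$ with a framing $v$ of rank one.

\emph{Step 1: approximate instantons.} By \eqref{eq:series}, the map $\Omega(M_\theta;\Pi)\to\Omega(M_\theta;\mathcal Q)$ is onto, and its kernel consists of the sequences that tend to zero in every $C^k$ norm. Lift $P$ to a self-adjoint sequence and take spectral projections $P_j$ by holomorphic functional calculus. Lift $\omega$, take its skew-adjoint part and compress it by $P_j$. Lift $v$, multiply by $P_j(o)$ and take polar parts. This gives framed connections $\n_j=(P_j,\omega_j)$ of rank $m_j$ on $M_\theta$, bounded in every $C^k$. Their curvatures satisfy $F_j^+\to0$ in every $C^k$. By equicontinuity and the nuclearity of $A_\theta$, we also have $\limsup\|F_j\|\le R$.

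\emph{Step 2: a uniform estimate.} Let $L_j=\D_j^+\D_j^*$ act on the space $X^+$ of $\n_j$. Give $\psi\in X^+$ the pointwise norm $\sup\|\psi(\xi)\|$, where $\xi$ runs over unit self-dual bivectors. This norm is invariant under parallel transport. Choose a point $y$ and a bivector $\xi$ at which it attains its maximum. Choose also a linear functional $\varphi$ of norm one on the fibre at $y$ with $\varphi(\psi(\xi))=\|\psi\|_{C^0}$.

Extend $\xi$ and $\varphi$ by parallel transport along geodesics from $y$. Then $\mathrm{Re}\,\varphi(\psi(\xi))$ has a local maximum at $y$. Its second derivatives along these geodesics are non-positive, so $\mathrm{Re}\,\varphi((\n_j^*\n_j\psi)(\xi))\ge0$ at $y$. Now \eqref{eq:weitz} gives
$$\tfrac13(\min\mathrm{Sc})\,\|\psi\|_{C^0}\le2\|L_j\psi\|_{C^0}+C\|F_j^+\|\,\|\psi\|_{C^0},$$
and for large $j$ the last term can be absorbed.

The operator $2L_j$ differs from the Hodge Laplacian by terms of lower order whose coefficients are bounded uniformly in $j$. By \eqref{eq:A3} and interpolation,
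\begin{equation}\label{eq:unif}
\|\psi\|_{C^{2,1/2}}\le C\|L_j\psi\|_{C^{1/2}},
\end{equation}
with $C$ independent of $j$. As in \S\ref{se:hodge}, $L_j$ is a self-adjoint Fredholm operator with elliptic regularity. Being injective, it is bijective on $X^+$.

\emph{Step 3: correction.} The connection $\n_j+\D_j^*\psi$ is anti-self-dual if
$$\psi=-L_j^{-1}\big(F_j^++(\D_j^*\psi\wedge\D_j^*\psi)^+\big).$$
By \eqref{eq:unif}, the iteration starting from $\psi=0$ converges in $C^{2,1/2}$ to a skew-adjoint solution $\psi_j$, and $\psi_j\to0$ in that norm. The equation is elliptic with a right side of first order, so $\psi_j$ is smooth by the regularity statement accompanying \eqref{eq:A3}.

The corrections $\D_j^*\psi_j$ tend to zero in $C^1$. The resulting instantons therefore have $\|F\|\le R'$ for large $j$. Along each loop their holonomies differ from those of $\n_j$ by a null sequence, and the holonomies of the $\n_j$ lift those of $(P,\omega)$. Taking Fourier coefficients and using the framings, we see that $(\rho_j(w_{\gamma,p}))_j$ represents $\rho(w_{\gamma,p})$. These elements generate, and the result follows.\endproof

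\subsection{Braided families as limits}
For irrational $\theta$, a braided family with finite stabiliser has a Wilson algebra with no finite-dimensional representations. It is nevertheless a limit of finite-dimensional ones.

\begin{cor}
Let $\theta$ be irrational and let $p_j/q_j\to\theta$. Let $\n^\br$ be the braided family of an irreducible instanton of rank $n$ on $S^4$ with $\|F\|<R'$. There are ordinary instantons on $S^4_\theta$, of ranks $nq_j$ and with $\|F\|\le R'$, whose representations satisfy
$$\lim_j\|\rho_j(w)\|=\|\rho_{\n^\br}(w)\|\qquad\text{for all }w\in\W_{R'}(S^4_\theta).$$
\end{cor}
\proof Clock and shift matrices of size $q_j$ define a unital homomorphism $\M_n(A_{-\theta})\to\mathcal Q$, with $m_j=nq_j$. Since $A_{-\theta}$ is simple, this map is isometric, and it remains so along every subsequence. Compose it with $\rho_{\n^\br}$ and apply Theorem~\ref{thm:lift}.\endproof

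\appendix
\section{Operator Algebras and Vector-Valued Estimates}
We record here the standard facts used in the text, beginning with a test for generation.

\begin{lem}\label{lem:dense}
Let $D\subset B(\mH)$ be a unital $C^*$-algebra whose bicommutant is its bidual, as in the universal representation. If a $C^*$-subalgebra $B\subset D$ contains the unit and has the same commutant as $D$, then $B=D$.
\end{lem}
\proof By the bicommutant theorem, $B$ is weak-$*$ dense in $D^{**}$. So every functional on $D$ that vanishes on $B$ is zero, and the Hahn--Banach theorem applies.\endproof

Suppose that all irreducible representations of a $C^*$-algebra have dimension at most $n$. The same is then true of its subalgebras and quotients. Its weak closure in any representation has the form $\bigoplus_{j\le n}\M_j(Z_j)$, with the $Z_j$ commutative von Neumann algebras. If all the irreducible representations have dimension exactly $n$, the spectrum is Hausdorff. In the unital case, the Dauns--Hofmann theorem then identifies the centre with the continuous functions on the spectrum. For these facts see \cite{black,dix}.

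Finally, let $O\Subset O'$ be balls in $M$ and let $f$ be a smooth anti-self-dual two-form on $O'$ with values in a Banach space. Then
\begin{align}
\|f\|_{C^{1/2}(O)}&\le C\big(\|f\|_{C^0(O')}+\|\D f\|_{C^0(O')}\big),\label{eq:A1}\\
\|f\|_{C^{j+1,1/2}(O)}&\le C_j\big(\|f\|_{C^0(O')}+\|\D f\|_{C^{j,1/2}(O')}\big).\label{eq:A2}
\end{align}
For a form $\psi$ on $M$ with values in a Banach space, and $\Delta$ the Hodge Laplacian,
\begin{equation}\label{eq:A3}
\|\psi\|_{C^{j+2,1/2}}\le C_j\big(\|\psi\|_{C^0}+\|\Delta\psi\|_{C^{j,1/2}}\big).
\end{equation}
Moreover, a form of class $C^2$ with $\Delta\psi\in C^{j,1/2}$ lies in $C^{j+2,1/2}$.

The constants do not depend on the Banach space. For scalar forms, \eqref{eq:A2} and \eqref{eq:A3} are the Schauder estimates for $\D+\D^*$ and $\Delta$, since $\D^*f=\pm*\D f$. The estimate \eqref{eq:A1} follows from the $L^8$ estimate for $\D+\D^*$ and the embedding $W^{1,8}\subset C^{1/2}$. The general case follows by composing with linear functionals of norm one and taking the supremum. For the regularity statement, uniform H\"older bounds on these compositions make the difference quotients Cauchy in norm.

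\end{document}
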